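\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title[Stein's method for pairs with equal marginals]
{A note on non-smooth test functions in Stein's method for pairs with equal
marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of R\"ollin's normal approximation theorem for pairs of
random variables that have the same distribution but need not be exchangeable.
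The test function is replaced by its upper envelope, and the derivative of the
solution to the Stein equation by its lower envelope. One Taylor inequality then
yields both bounds of the theorem, with smaller constants and for more general
classes of test functions. No smoothing lemma, concentration inequality or
recursion is needed. We also show that a factor missing from the printed form of
the second bound has to be restored.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{exchangeable pair} approach of \cite{Stein1986} was developed by
\cite{Rinott1997} into a normal approximation theorem for general classes of
non-smooth test functions. \citet[Theorem~2.1]{Rollin2008} showed that the pair
$(W,W')$ in that theorem only needs to satisfy $\law(W')=\law(W)$. His argument
starts from the identity
\begin{equation}\label{eq:stat}
  \E G(W')-\E G(W)=0,\qquad G(x)=\int_0^x f(y)\,dy,
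\end{equation}
where $f$ solves the Stein equation. Most of the work comes after this, and is
caused by the discontinuities of the test function. The test function is
convolved with a normal density, $G$ is expanded to third order using a bound on
$f''$, and the convolution is undone by a smoothing lemma. For bounded $W'-W$, a
second estimate of the remainder leads to a recursive inequality, which then has
to be solved. The smoothing lemma and the main remainder estimates are quoted
from \cite{Rinott1997}.

Simpler arguments have since been found in related settings, mostly for
indicators of half-lines. For exchangeable pairs, \cite{Shao2006} and
\cite{Eichelsbacher2010} use concentration inequalities, and \cite{Shao2019} use
exchangeability together with monotonicity; see \cite{Chen2010} for the
concentration and recursive approaches to general couplings. The closest
precedent for our proof is \citet[Theorem~5.1]{Chen2011}, where a bounded zero
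bias coupling is handled by shifting the half-line and estimating from one side
only. \citet[Section~3]{Chen2021} combine this shift with truncation, and
one-sided estimates for bounded exchangeable pairs also appear in
\cite{Eichelsbacher2026}. These results do not contain R\"ollin's theorem. In
particular, obtaining the zero bias distribution from a pair involves weighting
by $(W'-W)^2$, which changes the law of $W$ and so does not directly provide a
coupling; see \cite{Goldstein2005}, where general test functions are again
treated by smoothing.

We take \eqref{eq:stat} from R\"ollin. From the zero bias arguments we take the
shift, which for a general test function $h$ becomes the passage to its upper
envelope. The step that we add is to replace $f'$ by its lower envelope
\begin{equation}\label{eq:psi}
  \psi(x)=\inf_{\abs{y}\leq\eps}f'(x+y).
\end{equation}
This function is small enough to bound the Taylor remainder of $G$ from below,
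and large enough to be used in the Stein equation for $h$. Moreover, $\psi(W)$
is a bounded function of $W$ alone, so that the weight $(W'-W)^2$ is dealt with
by conditioning.

In the next section we prove a single inequality from which both of R\"ollin's
bounds follow, and then compare the statements. No outside result is used in the
proof. The separate theorem on Poisson approximation in \cite{Rollin2008} is not
considered here.

\section{Main results}

\subsection{Normal approximation}

Write $\norm{\cdot}$ for the supremum norm, $\E^W$ for conditional expectation
given $W$, and $Z$ for a standard normal random variable. The envelopes of a
bounded function $u$ are
\[
  u^+_\eps(x)=\sup_{\abs{y}\leq\eps}u(x+y),\qquad
  u^-_\eps(x)=\inf_{\abs{y}\leq\eps}u(x+y),\qquad \eps>0.
\]
They are always Borel functions: the sets $\{u^+_\eps>c\}$ and $\{u^-_\eps<c\}$
are unions of intervals of length $2\eps$, so they have countably many
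components. Let $a\geq\sqrt{2/\pi}$, and let $\cH$ be any class of Borel
functions $h$ satisfying
\begin{equation}\label{eq:class}
  \norm{h}\leq1,\qquad
  \E\{h^+_\eps(Z)-h^-_\eps(Z)\}\leq a\eps\quad\text{for all $\eps>0$.}
\end{equation}
\cite{Rinott1997} and \cite{Rollin2008} also require $\cH$ to be closed under
affine changes of variable and under taking envelopes. We do not need this.

\begin{theorem}[cf.\ Theorem 2.1 of \cite{Rollin2008}]\label{thm}
Let $(W,W')$ be a pair of random variables with $\law(W')=\law(W)$, $\E W=0$ and
$\Var W=1$, and suppose that
\begin{equation}\label{eq:reg}
  \E^W W'=(1-\lambda)W+R
\end{equation}
for a constant $0<\lambda<1$ and a random variable $R$. Put $V=W'-W$ and
\[
  \delta=\sup_{h\in\cH}\abs{\E h(W)-\E h(Z)},\qquad
  B=\frac{\sqrt{\Var\E^W V^2}}{\lambda}+\frac{5\sqrt{\E R^2}}{\lambda}.
\]
Then, for every $\eps>0$,
\begin{equation}\label{eq:main}
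  \delta\leq B+7a\eps+\frac{2}{\lambda}\,\E(\abs{V}-\eps)_+^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:third}
  \delta\leq B+3\sqrt{\frac{a\,\E\abs{V}^3}{\lambda}},
\end{equation}
and, if $\abs{V}\leq A$ almost surely for a constant $A$, then
\begin{equation}\label{eq:bounded}
  \delta\leq B+7aA\qquad\text{and}\qquad \delta\leq B+\frac{7aA^3}{\lambda}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $\eps>0$ and $h$ satisfying \eqref{eq:class}. As $-h$ satisfies
\eqref{eq:class} too, it is enough to bound $\E h(W)-\E h(Z)$ from above. Put
$g=h^+_\eps$ and $\mu=\E g(Z)$, so that $\mu\leq\E h(Z)+a\eps$. The function
$f(x)=e^{x^2/2}\int_{-\infty}^x(g(y)-\mu)e^{-y^2/2}\,dy$ is locally absolutely
continuous, and we fix the version of its derivative for which the Stein
equation
\begin{equation}\label{eq:stein}
  f'(x)=g(x)-\mu+xf(x)
\end{equation}
holds at every $x$. We use the familiar bounds
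\begin{equation}\label{eq:factors}
  \norm{f}\leq\sqrt{2\pi},\qquad\norm{f'}\leq2 .
\end{equation}
To check them, assume by reflection that $x\geq0$. Then
\[
  f(x)=\int_0^\infty\bigl(\mu-g(x+s)\bigr)e^{-xs-s^2/2}\,ds,
\]
which gives the first bound. Since $\int_0^\infty xe^{-xs-s^2/2}\,ds\leq1$, the
same formula shows that $\mu-xf(x)$ is a weighted average of $\mu$ and values
of~$g$. It therefore lies in $[-1,1]$, and \eqref{eq:stein} gives the second
bound.

Define $G$ and $\psi$ by \eqref{eq:stat} and \eqref{eq:psi}, and note that
$\norm{\psi}\leq2$. For $\abs{y}\leq\eps$ we have $g(x+y)\geq h(x)$ and, by
\eqref{eq:factors},
\[
  (x+y)f(x+y)-xf(x)=yf(x+y)+x\bigl(f(x+y)-f(x)\bigr)
  \geq-\bigl(\sqrt{2\pi}+2\abs{x}\bigr)\eps .
\]
Evaluating \eqref{eq:stein} at $x+y$ and taking the infimum over $y$, we obtain
\begin{equation}\label{eq:first}
  h(x)-\E h(Z)\leq\psi(x)-xf(x)+\bigl(a+\sqrt{2\pi}+2\abs{x}\bigr)\eps .
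\end{equation}
On the other hand, $f'(x\pm s)$ is at least $\psi(x)$ for $0\leq s\leq\eps$, and
at least $\psi(x)-4$ for all $s$. Hence, with $\pm$ denoting the sign of $v$,
Taylor's formula gives
\begin{equation}\label{eq:second}
\begin{split}
  G(x+v)-G(x)-vf(x)&=\int_0^{\abs{v}}(\abs{v}-s)f'(x\pm s)\,ds\\
  &\geq\tfrac12v^2\psi(x)-2(\abs{v}-\eps)_+^2 .
\end{split}
\end{equation}

Now put $x=W$ and $v=V$ and take expectations; all terms are integrable because
$W$ and $V$ have second moments. By \eqref{eq:stat} and \eqref{eq:reg}, the left
hand side of \eqref{eq:second} has mean $\E\{(\lambda W-R)f(W)\}$. Thus
\begin{align*}
  &\lambda\,\E\{\psi(W)-Wf(W)\}\\
  &\qquad\leq\E\bigl\{(\lambda-\tfrac12\E^W V^2)\psi(W)\bigr\}-\E\{Rf(W)\}
     +2\,\E(\abs{V}-\eps)_+^2\\
  &\qquad\leq\sqrt{\Var\E^W V^2}+(2+\sqrt{2\pi})\sqrt{\E R^2}
     +2\,\E(\abs{V}-\eps)_+^2 ,
\end{align*}
where the last step uses $\E V^2=2-2\E\{WW'\}=2\lambda-2\E\{RW\}$, so that
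\begin{equation}\label{eq:mean}
  \abs{2\lambda-\E V^2}\leq2\sqrt{\E R^2}.
\end{equation}
Insert this into the expectation of \eqref{eq:first}. As $\E\abs{W}\leq1$ and
$2+\sqrt{2\pi}\leq\min\{5,6a\}$, we arrive at \eqref{eq:main}.

It remains to choose $\eps$. The inequality of arithmetic and geometric means
gives $\eps(\abs{v}-\eps)_+^2\leq\frac{4}{27}\abs{v}^3$, and
\[
  \inf_{\eps>0}\Bigl(7a\eps+\frac{8\,\E\abs{V}^3}{27\lambda\eps}\Bigr)
  =2\sqrt{\frac{56}{27}\cdot\frac{a\,\E\abs{V}^3}{\lambda}}
  \leq3\sqrt{\frac{a\,\E\abs{V}^3}{\lambda}},
\]
which proves \eqref{eq:third}. If $\abs{V}\leq A$, letting $\eps\downarrow A$
proves the first bound in \eqref{eq:bounded}. This implies the second bound if
$A^2\geq\lambda$. If $A^2<\lambda$, then \eqref{eq:mean} gives
$\sqrt{\E R^2}>\lambda/2$, so that $B>2\geq\delta$ and there is nothing to
prove.
\end{proof}

\subsection{Comparison with R\"ollin's bounds}

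The two bounds in Theorem~2.1 of \cite{Rollin2008} are
\begin{equation}\label{eq:R1}
  \delta\leq\frac{6}{\lambda}\sqrt{\Var\E^W V^2}+\frac{19\sqrt{\E R^2}}{\lambda}
  +4\sqrt{\frac{a\,\E\abs{V}^3}{\lambda}}
\end{equation}
and, for $\abs{V}\leq A$,
\begin{equation}\label{eq:R2}
  \delta\leq\frac{12}{\lambda}\sqrt{\Var\E^W V^2}
  +\frac{37\sqrt{\E R^2}}{\lambda}
  +32\frac{aA^3}{\lambda}+6\frac{aA^2}{\sqrt\lambda}.
\end{equation}
They follow term by term from \eqref{eq:third} and from the second bound in
\eqref{eq:bounded}.

We have written \eqref{eq:R2} in the form that R\"ollin's proof leads to. In the
arXiv version of his paper, the factor $a$ is present in the last display of the
proof, but is missing from the last two terms of the statement. By
\eqref{eq:bounded}, the bound as printed does hold if $a\leq32/7$. This covers
indicators of half-lines and of intervals, for which $a=\sqrt{2/\pi}$ and
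$a=2\sqrt{2/\pi}$, respectively.

For general $a$ the printed bound is false. Let $W=n^{-1/2}(X_1+\dots+X_n)$,
where the $X_i$ are independent symmetric signs, and obtain $W'$ by resampling
one uniformly chosen sign. Then $\lambda=1/n$, $R=0$, $\E^W V^2=2/n$ and
$A=2/\sqrt n$, so that \eqref{eq:R2} without the factor $a$ would read
$\delta\leq280/\sqrt n$. Let $\cH$ consist of the indicators of unions of at
most $n+1$ intervals, which may be empty, degenerate or unbounded. This class is
closed under affine changes of variable and under taking envelopes. It satisfies
\eqref{eq:class} with $a=(2n+2)\sqrt{2/\pi}$, because $h^+_\eps-h^-_\eps$
vanishes at distance more than $\eps$ from the at most $2n+2$ endpoints. But
$\cH$ contains the indicator of the support of $W$, so $\delta=1$, a
contradiction for $n>280^2$.

\section{Discussion}

\cite{Rollin2008} explains \eqref{eq:stat} through the generator approach of
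\cite{Barbour1988}, and the same language describes the present proof. The
operator
\[
  (\mathcal{B}G)(x)=\lambda^{-1}\E\{G(W')-G(W)\mid W=x\}
\]
generates a jump process with stationary distribution $\law(W)$. Together,
\eqref{eq:first} and \eqref{eq:second} say that, almost surely,
\begin{align*}
  h(W)-\E h(Z)&\leq(\mathcal{B}G)(W)+\bigl(a+\sqrt{2\pi}+2\abs{W}\bigr)\eps\\
  &\quad+\lambda^{-1}\bigl(\abs{2\lambda-\E^W V^2}+\sqrt{2\pi}\,\abs{R}
  +2\,\E^W(\abs{V}-\eps)_+^2\bigr).
\end{align*}
Thus $G$ satisfies the Poisson equation of the jump process as an inequality, up
to explicit errors, and stationarity removes the term $(\mathcal{B}G)(W)$.

A two-sided estimate of this kind would contain the oscillation of $h$ near $W$,
which is large when $W$ is close to a discontinuity. Controlling its mean is the
purpose of the recursion or the concentration inequality in the earlier proofs.
In the one-sided estimate, the increment $g(x+y)-h(x)$ has the favourable sign
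for $\abs{y}\leq\eps$ and is simply dropped. The only price is $\mu-\E h(Z)$,
which involves the normal distribution alone and is controlled by
\eqref{eq:class}.

Finally, \eqref{eq:main} also covers other moment assumptions. For any $p>0$ we
have $(\abs{v}-\eps)_+^2\leq\eps^{-p}\abs{v}^{2+p}$, and the choice
$\eps^{1+p}=\E\abs{V}^{2+p}/(a\lambda)$ gives
\[
  \delta\leq B+9\Bigl(\frac{a^p\,\E\abs{V}^{2+p}}{\lambda}\Bigr)^{1/(1+p)} .
\]
Up to constants, this is \eqref{eq:third} for $p=1$, and it tends to the first
bound in \eqref{eq:bounded} as $p\to\infty$.

\end{document}
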